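\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ty}{\widetilde{y}}
\newcommand{\hy}{\widehat{y}}

\title{Minimax estimation within a doubly logarithmic factor\\ for high-dimensional sparse linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prediction in linear regression under an $\ell_q$ constraint, $0<q\le1$, with an arbitrary $n\times p$ design matrix. Zhang [\emph{Ann. Statist.} \textbf{41} (2013) 2149--2175] showed that a projected nearest neighbor estimator is within a factor $O(\log^{1-q/2}p)$ of the minimax risk, and that for $q=1$ a factor $O(\log p)$ is attainable in polynomial time. We show that, after a small change of the design, such an estimator is within a constant factor for $q<1$ and within $O(\log\log p)$ for $q=1$. In the latter case it runs in deterministic polynomial time. Plain constrained least squares attains the same factors whenever the minimax risk is at least $\sigma^2\log p$. For Zhang's own estimators we determine the best exponent of $\log p$, which is $(2-q)/(4-q)$. The factor $\log\log p$ is necessary for least squares, and improving it in polynomial time would solve a planted subgraph problem on which we prove that all low-degree tests fail. Our main tool is a rounding map that is additive up to an error of small Gaussian width.
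\end{abstract}

\section{Introduction}

In sparse linear regression one wishes to recover $y=X\theta$ from a noisy observation, knowing that $\theta$ lies in an $\ell_q$ ball. The minimax risk is well understood when the design matrix $X$ is the identity or has an isometry property \cite{dj,rwy}. For other designs it can be far smaller than the usual rates suggest, and a good estimator should profit from this. Zhang \cite{zhang} asked for estimators that are nearly optimal for each individual $X$, and found ones that lose only a power of $\log p$. He left open whether the loss comes from the estimator or from its analysis.

We show that it comes from both, and that almost all of it can be avoided. For $q<1$ nothing is lost beyond a constant. For $q=1$ the loss drops to $\log\log p$, in polynomial time. We also give evidence that $\log\log p$ is the limit for efficient estimators.

\subsection{Problem setup}

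Let $X$ be an $n\times p$ matrix with columns $x_1,\dots,x_p$. Let $\ell_q=\{\theta:\sum_i|\theta_i|^q\le1\}$ with $0<q\le1$, and $K=X\ell_q$. Any other known radius can be absorbed into $X$. We observe $\ty=y+\sigma g$, where $y\in K$, $g$ is a standard Gaussian vector, and $\sigma>0$ is known. The risk of an estimator $M$ and the minimax risk are
\[
R_M(K,\sigma)=\sup_{y\in K}\E\|M(\ty)-y\|^2,\qquad R^*(K,\sigma)=\inf_M R_M(K,\sigma).
\]

The \emph{nearest neighbor estimator} $N_K$ returns a point of $K$ closest to $\ty$. This is constrained least squares, and for $q=1$ it is the constrained Lasso. We write $R_N$ for its risk. We use the same letter for a subspace $P$ and the orthogonal projection onto it. Given $P$ and a matrix $Z$ with $n$ rows, which we call a \emph{surrogate design}, put
\begin{equation}\label{eq:H}
H_{P,Z}(\ty)=P\ty+N_{P^\perp Z\ell_q}(P^\perp\ty).
\end{equation}
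The \emph{projected nearest neighbor} (PNN) estimators of \cite{zhang} are those with $Z=X$. We write $R_H$ for the infimum of their risks over $P$.

Constants in $O$, $\Omega$ and $\Theta$ are absolute, except that a subscript $q$ allows dependence on $q$. By adding zero columns we assume $p\ge16$. Set
\[
\lambda_q=\begin{cases}1,&q<1,\\ \log\log p,&q=1,\end{cases}\qquad\qquad \alpha_q=\frac{2-q}{4-q}.
\]

\subsection{Main contribution}

The main theorem of \cite{zhang} is $R_H=O_q((\log p)^{1-q/2}R^*)$. For $q=1$, that paper also gives a randomized polynomial time estimator with risk $O(\log p\cdot R^*)$. We improve both results.

\begin{theorem}\label{thm:main}
For every $X$, $0<q\le1$ and $\sigma>0$ there are a subspace $P$ and a surrogate design $Z$ with at most $p$ columns such that $M=H_{P,Z}$ satisfies
\[
R_M(X\ell_q,\sigma)=O_q\bigl(\lambda_q\,R^*(X\ell_q,\sigma)\bigr).
\]
For $q=1$, $Z$ consists of columns of $X$, and $P$, $Z$ and $M(\ty)$ can be computed in deterministic polynomial time.
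\end{theorem}

When the minimax risk is at least $\sigma^2\log p$, neither the projection nor the surrogate is needed.

\begin{theorem}\label{thm:nn}
For every $X$, $0<q\le1$ and $\sigma>0$, with all risks taken at $(X\ell_q,\sigma)$,
\[
R_N=O_q\bigl(\lambda_qR^*+\sigma\sqrt{R^*\log p}\bigr)
\qquad\text{and}\qquad
R_H=O_q\bigl((\log p)^{\alpha_q}R^*\bigr).
\]
\end{theorem}

Thus for $q=1$ the exponent in Zhang's theorem falls from $1/2$ to $1/3$ with no change of estimator. The next result shows that neither $\alpha_q$ nor $\lambda_1$ can be lowered in Theorem~\ref{thm:nn}. In particular, Theorem~\ref{thm:main} is false with $Z=X$.

\begin{theorem}\label{thm:sharp}
Let $\sigma=1$.
\begin{enumerate}
\item[(a)] For each $0<q\le1$ there are designs with $p\to\infty$ such that
\[
R_H=\Omega_q\bigl((\log p)^{\alpha_q}(\log\log p)^{q/2-1}R^*\bigr).
\]
\item[(b)] For $q=1$ there are designs with $p\to\infty$ such that $R_N\ge R_H=\Omega\bigl((R^*+\log p)\log\log p\bigr)$.
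\end{enumerate}
\end{theorem}

One would most like a polynomial time estimator within a constant factor for $q=1$. Our last theorem indicates that none exists. It concerns a problem of detecting a planted subgraph, defined in Section~\ref{sec:lower}, whose input has size polynomial in $p$.

\begin{theorem}\label{thm:barrier}
Let $\PP_0$ and $\PP_1$ be the null and planted distributions of Section~\ref{sec:lower}.
\begin{enumerate}
\item[(a)] Suppose that a polynomial time estimator has risk $o(\log\log p)\,R^*(X\ell_1,\sigma)$, uniformly in $X$ and $\sigma$. Then a randomized polynomial time test distinguishes $\PP_0$ from $\PP_1$ with error probability $o(1)$.
\item[(b)] Every polynomial $\psi$ of degree at most $D=\exp(\Theta((\log p)^{1/4}))$ in the input satisfies $|\E_1\psi-\E_0\psi|\le o(1)\sqrt{\operatorname{Var}_0\psi}$.
\end{enumerate}
\end{theorem}

Both parts are unconditional. However, (b) is only evidence that the detection problem is hard. We do not derive its hardness from a standard complexity assumption.

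\subsection{Intuition}

Take $\sigma=1$ and let $R$ be the minimax risk. Fano's inequality says that, at scale $\sqrt R$, the set $K$ has only $e^{O(R)}$ distinguishable points near any given one. The error of least squares also depends on the finer scales, about which Fano's inequality says too little. So we do not estimate the entropy at those scales.

Instead we round. We add to $a\in K$ a random point of a net, round the sum to a second net, and take the expectation. This gives a map $f$ that moves points by $O(\sqrt R)$. The entropy bound implies that $\ip{g}{f(a)+f(b)-f(a+b)}=O(R)$ for all $a,b$ simultaneously. It also shows that $\ip{g}{f(a)}=O(R)$ when $\|a\|=O(\sqrt R)$. It remains to ask how far an almost additive function can be from a linear one.

On the $\ell_q$ ball with $q<1$ the distance is bounded. On the $\ell_1$ ball it can grow by a constant each time the number of coordinates doubles, as the entropy function shows. We need to go only from averages of $R/\log p$ columns, which are few enough for a union bound, to averages of $O(R)$ columns, which approximate $K$ after a projection. That takes $O(\log\log p)$ doublings.

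\subsection{Related work}

The minimax risk of a convex or star-shaped set is determined up to constants by its local entropy. This goes back to Le Cam and Birg\'e \cite{birge}; see \cite{ney22,pn-star} for the present setting. Pathak and Zhivotovskiy \cite{pz} show that least squares over a suitable covering is optimal. The bare existence of a constant-factor estimator is therefore known, but these estimators search nets of exponential size. What is new in Theorem~\ref{thm:main} for $q<1$ is that least squares over an $\ell_q$ ball with $p$ columns suffices. We do not claim efficiency in that case.

Chatterjee \cite{chatterjee} related the error of least squares to local Gaussian widths, and Prasadan and Neykov \cite{pn-lse} gave criteria for its optimality. Bellec \cite{bellec} bounded the local width of a convex hull in terms of the number and the norms of its vertices, sharply under an isometry condition. We bound it by the minimax risk of the same set. Neykov gave polynomial time estimators with polylogarithmic loss for certain type-2 bodies \cite{ney-type2} and for symmetric norm balls \cite{ney-sym}. Neither class contains all the sets $X\ell_1$. To our knowledge, the bounds of \cite{zhang} have remained the best for arbitrary designs.

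Several ingredients are borrowed. The contrast between $q<1$ and $q=1$ for almost additive maps is due to Kalton \cite{kalton} and Ribe \cite{ribe}, and our proof of Proposition~\ref{prop:small} contains a version of Kalton's theorem. Adding noise before rounding is dithering \cite{gray}, and the counting of net points resembles Ruzsa's covering argument \cite{taovu}. Lemma~\ref{lem:width} is a form of Zhang's bound on Kolmogorov widths, with a different proof and with columns selected as in \cite{gu}. Lemma~\ref{lem:proj} uses a volume argument familiar from \cite{carl}, and we use Maurey's sampling method \cite{pisier}. The planted problem is a multiscale relative of the one in \cite{bccfv}. See \cite{kwb} for the low-degree method and \cite{bhjk} for its limits.

\section{Preliminaries}

\subsection{Basic notation and definitions}

We write $\|\cdot\|$ for the Euclidean norm and $B(z,r)$ for a closed ball. A set is \emph{$\rho$-separated} if its pairwise distances exceed $\rho$. The balls of radius $\rho$ around a maximal $\rho$-separated subset of a set cover that set. Let $h_K(\rho,A)$ be the logarithm of the largest size of a $\rho$-separated subset of $K$ that fits in a ball of radius $A\rho$.

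The set $K=X\ell_q$ is symmetric and star-shaped about $0$, and a sum of $j$ of its points lies in $j^{1/q}K$. Also $\|\theta\|_1\le1$ on $\ell_q$.

\subsection{Minimax risk}\label{sec:norm}

By scaling we take $\sigma=1$ unless stated otherwise, and write $R^*=R^*(K,1)$. Let $\Delta=\max_i\|x_i\|$. Testing between two opposite multiples of the longest column gives $R^*=\Omega(\min(\Delta^2,1))$. If $\Delta\le1$, then $R_N\le4\Delta^2=O(R^*)$, and Theorems~\ref{thm:main} and~\ref{thm:nn} hold with $P=0$ and $Z=X$. In proving them we therefore assume $\Delta>1$ and put
\[
R=\max(R^*,1)=O(R^*).
\]

\begin{lemma}\label{lem:fano}
If $\rho^2\ge9R$, then $h_K(\rho,A)\le A^2\rho^2+2$ for every $A$.
\end{lemma}

\begin{proof}
Otherwise let $y$ be uniform on a set violating the bound. The mutual information of $y$ and $\ty$ is at most $A^2\rho^2/2$. By Fano's inequality, any guess of $y$ is wrong with probability at least $1/2$. Hence $R^*\ge\rho^2/8$, a contradiction.
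\end{proof}

In the examples we use a standard bound \cite[Chapter 8]{johnstone}. For $y\in\reals^d$, soft thresholding of $y+g$ at $\sqrt{2\log d}$ has expected squared error at most
\begin{equation}\label{eq:soft}
1+\sum_i\min(y_i^2,\,1+2\log d).
\end{equation}

\subsection{Nearest neighbor estimator}

For a compact set $K'$ containing $0$, define
\[
\omega(K')=\E\sup_{h\in K'}\bigl(\ip gh-\tfrac12\|h\|^2\bigr).
\]

\begin{lemma}\label{lem:basic}
Let $\dim P\le m$ and $K'=P^\perp Z\ell_q$. If every point of $P^\perp K$ is within $\beta$ of $K'$, then the risk of $H_{P,Z}$ over $K$ is $O_q(m+\beta^2+\omega(K'))$.
\end{lemma}

\begin{proof}
The component in $P$ contributes at most $m$. Let $y'\in K'$ be within $\beta$ of $P^\perp y$, and let $\hy=N_{K'}(P^\perp\ty)$. Comparing $\hy$ with $y'$ gives $\|\hy-y'\|^2\le2\ip{P^\perp\ty-y'}{\hy-y'}$. Write $\hy-y'=2^{1/q}h$ with $h\in K'$. Then $\|h\|^2\le\ip gh+\beta\|h\|$, so $\|h\|^2\le4(\ip gh-\frac12\|h\|^2)+4\beta^2$. Now take expectations.
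\end{proof}

\section{Nearest neighbor estimator with a surrogate design}

By Lemma~\ref{lem:basic} it suffices to bound $\omega$. The key is the following rounding map. It is proved in Section~\ref{sec:proofs}, as are the other lemmas and propositions stated below.

\begin{proposition}\label{prop:round}
Let $K=X\ell_q$ and $c=3^{1/q}$. Suppose that $h_K(\rho,2c)\le k$ with $k\ge1$, and put $r=c\rho$. There are a map $f:K\to\reals^n$ and a function $\delta:\reals^n\to[0,\infty)$ such that
\[
f(0)=0,\qquad \|f(a)-a\|\le2r,\qquad \E\,\delta(g)^2=O(r^2k),
\]
and, for all $g\in\reals^n$ and $a,b,z\in K$,
\begin{align}
|\ip g{f(a)+f(b)-f(z)}|&\le\delta(g)\qquad\text{if }\|a+b-z\|\le r,\label{eq:add}\\
|\ip g{f(a)}|&\le\delta(g)\,(1+\|a\|/r).\label{eq:lip}
\end{align}
\end{proposition}

For $q<1$, the surrogate design is obtained by applying $f$ to each column.

\begin{proposition}\label{prop:small}
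Let $q<1$. There is a matrix $Z$ whose columns satisfy $\|z_i-x_i\|=O_q(\sqrt R)$ and for which $\omega(Z\ell_q)=O_q(R)$. Moreover, $\omega(K)=O_q(R+\sqrt{R\log p})$.
\end{proposition}

For $q=1$ we must first shorten the columns. Call $m$ linearly independent columns of $X$ \emph{locally maximal} if exchanging one of them for another column never more than doubles the volume of the parallelepiped they span. Let $P_m$ be the span of any such family. If $X$ has rank at most $m$, let $P_m$ be its column space. Put $m^*=\lceil10^4R\rceil$.

\begin{lemma}\label{lem:width}
For $0<q\le1$ and $m\ge m^*$, we have $\max_i\|P_m^\perp x_i\|\le2(4m)^{1/q}$.
\end{lemma}

A projection can bring distant parts of $K$ together, so we also need to control its effect on local entropy.

\begin{lemma}\label{lem:proj}
If $q=1$ and $\dim P\le m$, then $h_{P^\perp K}(\rho,6)\le5m+h_K(\rho/12,72)$ for every $\rho>0$.
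\end{lemma}

\begin{proposition}\label{prop:one}
Let $q=1$ and $\dim P\le m$. If $Z$ consists of $p'\ge1$ columns of $X$, then
\[
\omega(P^\perp Z\ell_1)=O\Bigl((R+m)\log\log p+\sqrt{(R+m)\log(3p')}\Bigr).
\]
\end{proposition}

Theorem~\ref{thm:main} for $q<1$ follows from Proposition~\ref{prop:small} and Lemma~\ref{lem:basic}, with $P=0$ and $\beta=O_q(\sqrt R)$. The case $q=1$ is treated in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:nn}]
Propositions~\ref{prop:small} and~\ref{prop:one} give $\omega(K)=O_q(\lambda_qR+\sqrt{R\log p})$. Lemma~\ref{lem:basic} then gives the bound on $R_N$. The PNN estimator with $P=P_{m^*}$ has risk at most $m^*+4\max_i\|P^\perp x_i\|^2$, which is $O_q(R^{2/q})$ by Lemma~\ref{lem:width}. Therefore
\[
R_H/R=O_q\bigl(\min\{\lambda_q+\sqrt{(\log p)/R},\ R^{2/q-1}\}\bigr).
\]
Use the first term if $R\ge(\log p)^{q/(4-q)}$, and the second otherwise.
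\end{proof}

\section{Algorithms}

Let $q=1$. The term $\sqrt{R\log p}$ can dominate only when $R<\log p$. In that case many projected columns may be close together, and we keep one from each cluster. The algorithm does not need to know $R$.

\begin{algo}[Estimator for $X\ell_1$]\label{alg}
The input is $X$, $\sigma$ and $\ty$.
\begin{enumerate}
\item If $\max_i\|x_i\|\le\sigma$, return $N_K(\ty)$.
\item For $m=1,\dots,n$, compute $P_m$. Scan $i=1,\dots,p$, and add $i$ to a set $I_m$ if $P_m^\perp x_i$ is at distance more than $\sigma\sqrt m$ from $P_m^\perp x_j$ for every $j$ already in $I_m$.
\item Choose $m$ to minimize $m+\log|I_m|/\log\log p$.
\item Return $H_{P_m,Z}(\ty)$, where $Z$ has the columns $x_i$, $i\in I_m$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $q=1$]
We first show that the minimum in step 3 is $O(R)$. If $m^*\ge n$, take $m=n$, for which $|I_m|=1$.

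Otherwise take $m=m^*$, $K'=P_m^\perp K$ and $\rho=36\sqrt R$. Lemmas~\ref{lem:fano} and~\ref{lem:proj} give $h_{K'}(\rho,6)\le k$ with $k=O(R)$. Let $z\in K'$ and $j\ge0$. Contraction toward $z$ by the factor $2^{-j}$ maps a $2^j\rho$-separated subset of $K'\cap B(z,2^{j+1}\rho)$ to a $\rho$-separated subset of $K'\cap B(z,2\rho)$. So $K'\cap B(z,2^{j+1}\rho)$ is covered by $e^k$ balls of radius $2^j\rho$ centered in $K'$. By Lemma~\ref{lem:width}, $K'\subseteq B(0,8m)$. Iterating, we cover $K'$ by $\exp(O(R\log 2R))$ balls of radius $\rho$. As $2\rho\le\sqrt m$, each contains at most one retained column. Hence
\[
\log|I_m|=O\bigl(\min(\log p,\ R\log2R)\bigr)=O(R\log\log p),
\]
where we use the first term if $R\ge\log p$ and the second otherwise.

It follows that the chosen $m$ satisfies $m=O(R)$ and $\log|I_m|=O(R\log\log p)$. Replacing each column by a nearby retained one shows that $P_m^\perp K$ is within $\sqrt m$ of $P_m^\perp Z\ell_1$. Lemma~\ref{lem:basic} and Proposition~\ref{prop:one} now bound the risk by $O(R\log\log p)$.

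For the running time, let the input be rational. To find $P_m$, start from any $m$ independent columns and make exchanges that more than double the volume. Squared volumes are Gram determinants of polynomial bit length, so there are polynomially many exchanges. In step 3 a factor 2 approximation suffices. The nearest neighbor computation is a convex quadratic program, solvable in polynomial time \cite{ktk}.
\end{proof}

\begin{remark}
The algorithm also approximates the minimax risk within $O(\log\log p)$, compared with $O(\log p)$ in \cite{zhang}. If $\Delta\le1$, then $R^*=\Theta(\Delta^2)$. Otherwise the proof shows that $m+\omega(P_m^\perp Z\ell_1)$ lies between $\Omega(R^*)$ and $O(R^*\log\log p)$. The supremum defining $\omega$ is a convex program with value in $[0,\|g\|^2/2]$. So $O(n^2)$ samples determine $\omega$ to within $1/2$ with probability $0.99$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

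Both parts of Theorem~\ref{thm:sharp} rest on one observation. If a design can fit the noise well with a short vector, then it draws least squares away from a spike in an orthogonal direction. No projection of small dimension protects all of many such spikes.

\begin{lemma}\label{lem:spike}
Let $T$ be a design with columns $t_i$, and let $W$ exceed a suitable absolute constant. Suppose that $\E\max_i\ip g{t_i}^2\le A^2W^2$, and that some measurable $z(g)\in T\ell_q$ satisfies $\|z(g)\|^2\le W/4$ and $\E\ip g{z(g)}\ge W$. Let $X$ be block diagonal with blocks $T$ and $\frac12\sqrt W\,I_{\lceil W\rceil}$. Then
\[
R_H(X\ell_q,1)=\Omega\bigl(W/(1+A)^2\bigr),\qquad
R^*(X\ell_q,1)\le R^*(T\ell_q,1)+O\bigl(W^{q/2}(\log W)^{1-q/2}\bigr).
\]
\end{lemma}

\paragraph{Layered designs.}
For an integer $J\to\infty$ put
\[
k=2^{2^J},\qquad b_j=4^{J+j}\quad(1\le j\le J).
\]
A design is \emph{layered} if its rows are divided into levels $V_1,\dots,V_J$ with $|V_j|\le4^{b_j}$, and each nonzero column has the form
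\begin{equation}\label{eq:col}
\sum_{j=1}^J\frac{k}{4\sqrt{b_j}}\,e_{v_j},\qquad v_j\in V_j.
\end{equation}
We say that this column passes through $v_1,\dots,v_J$. An object $v$ at level $j$ has weight $b(v)=b_j$, and $b(A)$ is the total weight of a set $A$. All our layered designs have $\log p=\Theta(16^J)$, so $J=\Theta(\log\log p)$.

For $\theta\in\ell_1$, let $\mu(v)$ be the sum of $|\theta_i|$ over the columns through $v$, and let $u(v)=k\mu(v)/b(v)$. Then $(X\theta)_v^2\le b(v)u(v)^2$. By \eqref{eq:soft}, thresholding each level separately estimates any given set $V'$ of coordinates of $X\theta$ with expected squared error
\begin{equation}\label{eq:layer}
O\Bigl(J+\sum_{v\in V'}b(v)\min(u(v)^2,1)\Bigr).
\end{equation}

\paragraph{The planted problem.}
Let $D=\sqrt k$, and take $k/b_j$ \emph{positions} at level $j$. A \emph{template} is a list of $k$ tuples, each with one position from every level, such that:
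\begin{enumerate}
\item[(T1)] each position $i$ lies in $\deg(i)\in[b(i)/2,\,2b(i)]$ tuples;
\item[(T2)] for each set $A$ of at most $2D$ positions, at most $3|A|$ tuples contain two or more positions of $A$.
\end{enumerate}
We show in Section~\ref{sec:barrier} that independent uniform tuples form a template with probability $1-o(1)$. Fix one, known to the test.

The \emph{vertices} are the pairs $(i,a)$, where $i$ is a position and $a\in\{1,\dots,2^{b(i)}\}$ is a label. Two vertices form a \emph{potential edge} if their positions are distinct and share a tuple. The weight $b(e)$ of a potential edge $e$ is the smaller weight of its two ends. The input is a graph $G$ on these vertices and a vector $\ty$ indexed by them.
\begin{itemize}
\item Under $\PP_0$, each potential edge $e$ is present independently with probability $\rho_e=2^{-b(e)/32}$, and $\ty=g$ is independent of $G$.
\item Under $\PP_1$, one uniformly random vertex is \emph{planted} at each position, independently. We draw $G$ as before and add all potential edges between planted vertices. We set $\ty=y^*+g$, where $y^*$ equals $\nu_i=\deg(i)/(4\sqrt{b(i)})$ at the planted vertex of position $i$, and is zero elsewhere.
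\end{itemize}
The associated layered design $X(G)$ has one row per vertex, and one column for each tuple and each labeling of its positions. The column is \eqref{eq:col} if the $J$ vertices form a clique in $G$, and is zero otherwise. Thus $p=k2^{b_1+\dots+b_J}\ge n$, and $D=\exp(\Theta((\log p)^{1/4}))$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:round}}

Let $\mathcal N$ be a maximal $r$-separated subset of $cK\supseteq K+K+K$. Let $\pi$ send each point of $cK$ to a point of $\mathcal N$ within distance $r$. Let $S$ be a maximal $2r$-separated subset of $K$.

The set $\mathcal N/c$ is a $\rho$-separated subset of $K$, and the balls of radius $2r=2c\rho$ around $S$ cover $K$. Hence $|\mathcal N|\le e^k|S|$. Similarly, since $4\le2c$, a ball of radius $4r$ contains at most $e^k$ points of $\mathcal N$. So the set
\[
\mathcal T=\{(u,u',v)\in\mathcal N^3:\|u+u'-v\|\le4r\}
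\]
has at most $e^{3k}|S|^2$ elements.

Let $\Phi(g)$ be the largest average of $|\ip g{u+u'-v}|$ over a subset of $\mathcal T$ of size $|S|^2$. (Such subsets are exhibited below.) By Jensen's inequality, for $t>0$,
\[
\E e^{t\Phi(g)}\le|S|^{-2}\sum_{(u,u',v)\in\mathcal T}\E e^{t|\ip g{u+u'-v}|}\le2e^{3k+8r^2t^2}.
\]
Thus $\PP(\Phi>x)\le2\exp(3k-x^2/(32r^2))$, and $\E\Phi^2=O(r^2k)$. Put $\delta=2\Phi$.

Let $M_1,M_2$ be independent and uniform on $S$, and define
\[
f(a)=\E\,\pi(a+M_1)-\E\,\pi(M_1).
\]
Clearly $f(0)=0$ and $\|f(a)-a\|\le2r$. For each $a\in K$ the map $s\mapsto\pi(a+s)$ is injective on $S$, because $S$ is $2r$-separated.

Suppose that $\|a+b-z\|\le r$, and put $v=\pi(z+M_1+M_2)$. The two triples
\[
\bigl(\pi(a+M_1),\,\pi(b+M_2),\,v\bigr)\qquad\text{and}\qquad\bigl(\pi(z+M_1),\,\pi(M_2),\,v\bigr)
\]
belong to $\mathcal T$. By injectivity, each is uniformly distributed on a subset of size $|S|^2$. So for either triple, the expectation of $\ip g{u+u'-v}$ over $M_1,M_2$ has absolute value at most $\Phi(g)$. The difference of these two expectations is $\ip g{f(a)+f(b)-f(z)}$. This proves \eqref{eq:add}.

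Finally, cut the segment from $0$ to $a$ into $\lceil\|a\|/r\rceil$ equal pieces. Applying \eqref{eq:add} with $b=0$ to the ends of each piece gives \eqref{eq:lip}.\qed

\subsection{Proof of Proposition~\ref{prop:small}}

Apply Proposition~\ref{prop:round} with $\rho=3\sqrt R$. Then $r=O_q(\sqrt R)$, and $k=O_q(R)$ by Lemma~\ref{lem:fano}. Let $z_i=f(x_i)$, so that $\|Z\theta-X\theta\|\le2r$ on $\ell_q$. Fix $g$, write $\delta=\delta(g)$, and put
\[
F(\theta)=\ip g{Z\theta-f(X\theta)},\qquad\theta\in\ell_q.
\]
This function is bounded and vanishes at $0$ and at each $e_i$. By \eqref{eq:add},
\begin{equation}\label{eq:F}
|F(\theta+\theta')-F(\theta)-F(\theta')|\le\delta\qquad\text{whenever }\theta,\theta',\theta+\theta'\in\ell_q.
\end{equation}
We show that $\Gamma=\sup|F|$ is $O_q(\delta)$.

First consider one axis, and let $\gamma=\sup_{0\le t\le1}|F(te_i)|$. For $t\le1/2$, comparison with $2te_i$ gives $|F(te_i)|\le(\gamma+\delta)/2$. For $t\ge1/2$, we have $|F(te_i)|\le|F((1-t)e_i)|+\delta$. Hence $\gamma\le(\gamma+\delta)/2+\delta$, that is, $\gamma\le3\delta$. Taking $\theta'=-\theta$ in \eqref{eq:F} then gives $|F(te_i)|\le4\delta$ for all $|t|\le1$.

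Next let $m=\lceil2^{q/(1-q)}\rceil$. If $\|\theta'\|_q^q\le1/m$, then $2m\theta'\in\ell_q$. Repeated use of \eqref{eq:F} gives $|F(2m\theta')-2mF(\theta')|\le2m\delta$, so
\[
|F(\theta')|\le\Gamma/(2m)+\delta.
\]

Now take any $\theta\in\ell_q$. Scan its coordinates, adding them to a block as long as the sum of $|\theta_i|^q$ over the block stays at most $1/m$. When a coordinate does not fit, set it aside and start a new block. This writes $\theta$ as a sum of at most $m$ blocks and at most $m-1$ single coordinates. All partial sums lie in $\ell_q$, so
\[
|F(\theta)|\le m\bigl(\Gamma/(2m)+\delta\bigr)+4m\delta+2m\delta.
\]
Therefore $\Gamma\le14m\delta$.

Together with \eqref{eq:lip}, this gives
\begin{equation}\label{eq:Z}
\ip g{Z\theta}\le(14m+1)\delta+\delta\|X\theta\|/r.
\end{equation}
Since $\|X\theta\|\le\|Z\theta\|+2r$, we obtain
\[
\omega(Z\ell_q)\le(14m+3)\E\delta+\E\delta^2/(2r^2)=O_q(R).
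\]
Finally, $\ip g{X\theta}\le\ip g{Z\theta}+\max_i|\ip g{x_i-z_i}|$, and the last term has expectation at most $2r\sqrt{2\log2p}$. With \eqref{eq:Z}, this bounds $\omega(K)$.\qed

\subsection{Proof of Lemma~\ref{lem:width}}

We may assume that $X$ has rank greater than $m$. Let $v_1,\dots,v_m$ be the locally maximal columns. Let $d$ be the least distance from one of them to the span of the others. Exchanging that column for $x_i$ multiplies the volume by at least $\|P_m^\perp x_i\|/d$. So $\|P_m^\perp x_i\|\le2d$, and it suffices to show that $d<(4m)^{1/q}$.

Suppose not, and let $\xi$ be a standard Gaussian vector in $P_m$. Its coefficients in the basis $v_1,\dots,v_m$ are centered Gaussians with standard deviation at most $1/d$. The expected sum of their absolute $q$th powers is at most $md^{-q}\le1/4$. By Markov's inequality, $\xi\in K$ with probability at least $3/4$, and likewise $\|\xi\|\le2\sqrt m$ with probability at least $3/4$.

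Put $\rho=3\sqrt R$ and $t=10\rho/\sqrt m\le1$. Then $t\xi\in K\cap B(0,20\rho)$ with probability at least $1/2$. The unit ball of $\reals^m$ has volume at most $(2\pi e/m)^{m/2}$. So any ball of radius $\rho$ contains $t\xi$ with probability at most $(\sqrt e/10)^m\le6^{-m}$. It follows that $h_K(\rho,20)\ge m\log6-\log2$. This contradicts the bound $3600R+2$ of Lemma~\ref{lem:fano}.\qed

\subsection{Proof of Lemma~\ref{lem:proj}}

Let $S\subseteq P^\perp K$ be $\rho$-separated and lie in a ball of radius $6\rho$. Fix $s_0\in S$. The set $L=\{a\in K:\|P^\perp a\|\le6\rho\}$ is symmetric and convex. For each $s\in S$ there is $a_s\in L$ with $P^\perp a_s=(s-s_0)/2$.

The symmetric convex set $PL$ has dimension at most $m$. By comparison of volumes, it is covered by $97^m$ translates of $PL/48$ with centers in $PL$. So there are $a\in L$ and $S'\subseteq S$ with $|S'|\ge97^{-m}|S|$, such that each $s\in S'$ satisfies $Pa_s=Pa+Pa'_s/48$ for some $a'_s\in L$.

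The points $w_s=(a_s-a-a'_s/48)/3$ belong to $L$ and satisfy $Pw_s=0$. Hence they lie in $K\cap B(0,6\rho)$. Their pairwise distances exceed $(\rho/2-12\rho/48)/3=\rho/12$. Thus $\log|S'|\le h_K(\rho/12,72)$, and the lemma follows from $\log97<5$.\qed

\subsection{Proof of Proposition~\ref{prop:one}}

Put $R'=R+m$. Let $Q$ be the orthogonal complement of $P+P_{m^*}$, which has codimension $O(R')$, and let $K'=QZ\ell_1$. Splitting $h$ into $Qh$ and $Q^\perp h$ gives
\[
\omega(P^\perp Z\ell_1)\le\omega(K')+\tfrac12\E\|Q^\perp g\|^2=\omega(K')+O(R').
\]
By Lemma~\ref{lem:width}, the columns of $QZ$ have norm at most $8m^*$. Since $K'\subseteq QK$, Lemmas~\ref{lem:fano} and~\ref{lem:proj} give $h_{K'}(36\sqrt{R'},6)=O(R')$. Apply Proposition~\ref{prop:round} to $K'$, with $r=108\sqrt{R'}$ and $k=O(R')$.

Fix $g$, write $\delta=\delta(g)$, and put $\phi(a)=\ip g{a-f(a)}$. By \eqref{eq:add} we have $\phi(a/2)\le(\phi(a)+\delta)/2$ and $\phi(a/2+b/2)\le\phi(a/2)+\phi(b/2)+\delta$. Hence
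\begin{equation}\label{eq:jensen}
\phi\Bigl(\frac{a+b}2\Bigr)\le\frac{\phi(a)+\phi(b)}2+2\delta,\qquad a,b\in K'.
\end{equation}

Call $0$ and the signed columns of $QZ$ \emph{atoms}. Let $s=\lceil R'/\log(3p')\rceil$, and let $\mathcal A$ be the set of averages of $s$ atoms. Then $|\mathcal A|\le(3p')^s$. Put $\phi^*=\max_{\mathcal A}\phi$. Since $\|a-f(a)\|\le2r$,
\[
\E\phi^*\le2r\sqrt{2s\log(3p')}=O\bigl(R'+\sqrt{R'\log(3p')}\bigr).
\]
By \eqref{eq:jensen} and induction on $l$, every average $a$ of $2^ls$ atoms satisfies $\phi(a)\le\phi^*+2l\delta$. Take the least $l\ge0$ with $2^ls\ge(8m^*/r)^2$. As $(8m^*/r)^2=O(R')$, we have $2^l=O(\log p)$, and so $l=O(\log\log p)$.

Any $h\in K'$ is the mean of a distribution on the atoms. Let $\zeta$ be the average of $2^ls$ independent samples from it. Then $\E_\zeta\zeta=h$ and $\E_\zeta\|\zeta-h\|^2\le r^2$. By \eqref{eq:lip},
\[
\ip gh=\E_\zeta\ip g{f(\zeta)}+\E_\zeta\phi(\zeta)\le\delta\,(2+\|h\|/r)+\phi^*+2l\delta.
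\]
Consequently $\omega(K')\le(2l+2)\E\delta+\E\delta^2/(2r^2)+\E\phi^*$. Since $\E\delta^2=O(R'^2)$, this is the claimed bound.\qed

\subsection{Proof of Lemma~\ref{lem:spike}}

Put $a=\sqrt W/2$ and $d=\lceil W\rceil$. The upper bound follows by estimating the two blocks separately. For the second block we use \eqref{eq:soft} and the inequality $\min(x^2,t)\le|x|^qt^{1-q/2}$.

Suppose that $H_{P,X}$ has risk at most $\varepsilon^2W$, where $\varepsilon=1/(12(1+A))$. Then $\dim P\le\varepsilon^2W$. Let $F$ be the intersection of $P^\perp$ with the coordinate space of the second block. Since $\dim F\ge(1-\varepsilon^2)d$, some basis vector $e_i$ of that block has $\|Fe_i\|\ge1-\varepsilon^2$. Take $y=ae_i$.

Write the nearest neighbor of $P^\perp\ty$ as $P^\perp\widehat x$, where $\widehat x=(T\widehat\theta,a\widehat\beta)$ and $\|\widehat\theta\|_1+\|\widehat\beta\|_1\le1$. Its error $\eta=\|P^\perp(\widehat x-y)\|$ satisfies $\E\eta^2\le\varepsilon^2W$ and
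\[
\eta\ge\|F(\widehat x-y)\|\ge a(1-\varepsilon^2-\|\widehat\beta\|_1).
\]
Thus $\|\widehat\theta\|_1\le\varepsilon^2+\eta/a$, and the right side has $L^2$ norm at most $3\varepsilon$. By Jensen's inequality, replacing $g$ by $P^\perp g$ does not increase $\E\max_j\ip g{t_j}^2$. The Cauchy--Schwarz inequality therefore gives
\[
\E\ip{P^\perp g}{\widehat x}\le3\varepsilon AW+a\sqrt{2\log2d}\le W/4+a\sqrt{2\log2d}.
\]

On the other hand, $P^\perp\widehat x$ is at least as close to $P^\perp\ty$ as $P^\perp z$ is, where $z=(z(g),0)$. Hence $\ip{P^\perp g}{\widehat x}\ge\ip{P^\perp g}z-(\|z\|^2+a^2)/2$. Taking expectations,
\[
\E\ip{P^\perp g}{\widehat x}\ge W-\tfrac12\sqrt{W\dim P}-W/4\ge2W/3.
\]
For large $W$ the two bounds are incompatible.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

(a) Let $m\to\infty$ and $\rho^2=m^{q/(4-q)}$. Let $T$ have the $2^m$ columns $\rho\,m^{-1/2}(\pm1,\dots,\pm1)$, and let $z(g)$ be the column with the signs of $g$. Lemma~\ref{lem:spike} applies with $A=2$ and $W=\rho\sqrt{2m/\pi}=\Theta(m^{2/(4-q)})$. The zero estimator shows that $R^*(T\ell_q,1)\le\rho^2$. So the resulting design has
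\[
R_H=\Omega(m^{2/(4-q)}),\qquad R^*=O\bigl(m^{q/(4-q)}(\log m)^{1-q/2}\bigr),\qquad\log p=\Theta(m).
\]

(b) Take a forest with $k$ roots at level $0$, in which each node at level $j-1$ has $2^{b_j}$ children, for $j=1,\dots,J$. Let $V_j$ be the set of nodes at level $j$. Let $T$ be the layered design with one column \eqref{eq:col} for each path from a root to a leaf.

Along a path, $\mu(v_j)$ is nonincreasing, so $u(v_{j+1})\le u(v_j)/4$. Hence $\sum_j\min(u(v_j),1/u(v_j))\le3$. Since $b(v)\min(u(v)^2,1)=k\mu(v)\min(u(v),1/u(v))$, the sum in \eqref{eq:layer} over all rows is at most $3k$. Thus $R^*(T\ell_1,1)=O(k)$.

From each root, follow the path that always moves to the child $v$ with the largest $g_v$. Let $z(g)$ be the average of the $k$ columns so obtained. These have disjoint supports, so $\|z(g)\|^2\le k$. Each step takes the maximum of $2^{b_j}$ fresh Gaussians, so $\E\ip g{z(g)}=\Omega(kJ)$. Also $\max_{v\in V_j}|g_v|$ has $L^2$ norm $O(\sqrt{b_j})$, so $\max_i|\ip g{t_i}|$ has $L^2$ norm $O(kJ)$.

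Lemma~\ref{lem:spike} therefore applies with $W=\Theta(kJ)$ and $A=O(1)$. The resulting design has $R_H=\Omega(kJ)$ and $R^*=O(k)$. Moreover $\log p=\Theta(16^J)=O(k)$, which proves (b).\qed

\subsection{Proof of Theorem~\ref{thm:barrier}}\label{sec:barrier}

\paragraph{Existence of a template.}
There are at most $k$ positions. For independent uniform tuples, $\deg(i)$ is binomial with mean $b(i)$. By the Chernoff bound, (T1) fails with probability at most $2ke^{-b_1/8}=o(1)$. A tuple meets a given set of $m$ positions twice with probability at most $(mb_J/k)^2$. So (T2) fails with probability at most
\[
\sum_{1\le m\le2D}\binom km\binom k{3m}\Bigl(\frac{mb_J}k\Bigr)^{6m}\le\sum_{m\ge1}\Bigl(\frac{9b_J^6}k\Bigr)^m=o(1).
\]

\paragraph{The minimax risk is small.}
We claim that under $\PP_1$, with probability $1-o(1)$,
\begin{equation}\label{eq:small}
R^*(X(G)\ell_1,1)=O(k).
\end{equation}
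Let $G_0$ be the graph before the planted edges are added. For a set $A$ of at most $k$ vertices, let $Y_A$ be the total weight of the edges of $G_0$ inside $A$. For large $J$,
\[
\E\,2^{Y_A/64}\le\prod_{e\subseteq A}(1+\rho_e^{1/2})\le\exp(k^22^{-b_1/64})\le2.
\]
So $\PP(Y_A>192\,b(A))\le2\cdot2^{-3b(A)}$. The sum of $2^{-3b(A)}$ over nonempty $A$ is at most $\exp(\sum_v2^{-3b(v)})-1=o(1)$. Thus, with probability $1-o(1)$, we have $Y_A\le192\,b(A)$ for all these $A$. Assume this event.

To bound $R^*$ we may use an estimator that knows the planted vertices. It estimates their coordinates by the observations, at cost at most $k$, and thresholds the set $V'$ of the other coordinates. Fix $\theta\in\ell_1$. For $\tau>0$ let $A_\tau=\{v\in V':u(v)\ge\tau\}$, so that $b(v)\le k\mu(v)/\tau$ on $A_\tau$. Since $\sum_{v\in V_j}\mu(v)\le1$ for each $j$, we always have $b(A_\tau)\le kJ/\tau$.

Now let $\tau\ge1/J$. Then $|A_\tau|\le\sum_jJk/b_j\le k$, and $G$ agrees with $G_0$ inside $A_\tau$. Let $A'$ consist of the vertices of $A_\tau$ having fewer than $384$ neighbors in $A_\tau$ at higher levels. The bound on $Y_{A_\tau}$ implies $b(A')\ge b(A_\tau)/2$. A clique contains at most $384$ vertices of $A'$, as one sees by considering the lowest of them. Hence $\sum_{v\in A'}\mu(v)\le384$, and $b(A_\tau)\le768k/\tau$. Therefore
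\[
\sum_{v\in V'}b(v)\min(u(v)^2,1)=\int_0^12\tau\,b(A_\tau)\,d\tau\le2k+1536k.
\]
With \eqref{eq:layer}, this proves \eqref{eq:small}.

\paragraph{Proof of (a).}
Under $\PP_1$, $y^*$ is the average of the $k$ columns given by the planted labels, so $y^*\in X(G)\ell_1$. Its squared norm $\Lambda=\sum_i\nu_i^2$ depends only on the template, and $\Lambda\ge kJ/64$ by (T1).

The test draws a standard Gaussian vector $\xi$ and forms $y^\pm=\ty\pm\xi$. Given $G$ and the mean of $\ty$, these are independent observations with noise level $\sqrt2$. It applies the estimator to $(X(G),\sqrt2,y^+)$, and projects the output onto $B(0,\sqrt\Lambda)$ to obtain $\hy$. It declares ``planted'' if $\ip{\hy}{y^-}>\Lambda/4$. This takes time polynomial in $p$.

Under $\PP_0$, given $\hy$, the statistic is centered with variance at most $2\Lambda$. The test errs with probability $O(1/\Lambda)$.

Under $\PP_1$, condition on a graph and a planted set for which \eqref{eq:small} holds. For star-shaped $K$ we have $R^*(K,\sqrt2)=2R^*(K/\sqrt2,1)\le2R^*(K,1)$. The projection does not increase the distance to $y^*$, so $\E\|\hy-y^*\|^2=o(J)\cdot O(k)=o(\Lambda)$. Hence $\ip{\hy}{y^*}\ge\Lambda/2$ with probability $1-o(1)$. The remaining term $\ip{\hy}{y^--y^*}$ is centered with variance at most $2\Lambda$. So the test again errs with probability $o(1)$.

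\paragraph{Proof of (b).}
Let $A$ be a set of at most $2D$ positions, with one vertex chosen at each. We first show that the potential edges among these vertices have total weight at most $8b(A)$. Consider a tuple that meets $A$ at least twice, and let $j$ be the second highest level at which it does so. Its pairs in $A$ have total weight at most $b_j\sum_{l\ge1}l\,4^{1-l}\le2b_j$. By (T2), the number of tuples with a given $j$ is at most $3|A_{\ge j}|$, where $A_{\ge j}$ is the part of $A$ at levels $j$ and above. So the total is at most $6\sum_jb_j|A_{\ge j}|\le8b(A)$.

Let $G_e$ be the indicator of the edge $e$, and let $\mathrm{He}_l$ be the normalized Hermite polynomials. The products
\[
\chi_{F,\alpha}=\prod_{e\in F}\frac{G_e-\rho_e}{\sqrt{\rho_e(1-\rho_e)}}\prod_v\mathrm{He}_{\alpha_v}(\ty_v)
\]
form an orthonormal basis under $\PP_0$, and those with $|F|+|\alpha|\le D$ span the polynomials of degree at most $D$. Each of these involves at most $2D$ vertices.

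Given the planted set, the $\PP_1$-mean of $\chi_{F,\alpha}$ is zero unless every vertex involved is planted. So we need only consider the case where these vertices have distinct positions, forming a set $A$. Then
\[
\E_1\chi_{F,\alpha}=2^{-b(A)}\prod_{e\in F}\sqrt{\frac{1-\rho_e}{\rho_e}}\ \prod_{i\in A}\frac{\nu_i^{\alpha_i}}{\sqrt{\alpha_i!}}.
\]
Square this, and sum over $F$, over $\alpha$, and over the $2^{b(A)}$ choices of labels. The sum over $F$ gives at most $\prod_e\rho_e^{-1}\le2^{b(A)/4}$. The sum over $\alpha$ gives at most $\prod_ie^{\nu_i^2}\le e^{b(A)/4}$, by (T1). So $A$ contributes at most
\[
2^{-b(A)}\,2^{b(A)/4}\,e^{b(A)/4}\le2^{-b(A)/3}.
\]
The sum over nonempty $A$ is at most $\exp(k2^{-b_1/3})-1=o(1)$. Expanding $\psi$ in this basis and applying the Cauchy--Schwarz inequality proves (b).\qed

\end{document}
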